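\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\mis}{{\rm mis}}
\newcommand{\im}{{\rm im}}
\newcommand{\irr}{{\rm irr}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Sharp Stability for Maximal Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give sharp forms of two stability theorems of Kahn and Park. For $n/5+2\le t\le n/2$ we determine the maximum number of maximal independent sets in an $n$-vertex triangle-free graph with no induced matching of size $t+1$, improving a bound of Palmer and Patk\'os. We also prove an exact bound for unbalanced bipartite graphs, which shows that the optimal $\delta(\eps)$ in the bipartite theorem of Kahn and Park is of order $\eps2^{-1/\eps}$.
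\end{abstract}

\maketitle

\section{Introduction}

Let $\mis(G)$ count the maximal independent sets of a graph $G$, and let $\im(G)$ be the largest number of edges in an induced matching of $G$. For $G$ on $n$ vertices, Moon and Moser \cite{MM} proved that $\mis(G)\le 3^{n/3}$, and Hujter and Tuza \cite{HT} that $\mis(G)\le 2^{n/2}$ if $G$ is triangle-free. Kahn and Park \cite{KP}, confirming conjectures of Rabinovich, proved stability versions of these two bounds, and of the trivial bound $\mis(G)\le 2^{|X|}$ for bipartite $G$ on $X\cup Y$.

The first of their three theorems was made exact by Palmer and Patk\'os \cite{PP}. Our subject is the other two, which we now recall ($\log=\log_2$ throughout).

\begin{thm}[Kahn--Park \cite{KP}]\label{thm:KP1}
Each $n$-vertex triangle-free $G$ with $\im(G)<(1-\eps)n/2$ satisfies $\log\mis(G)<(\frac12-\delta)n$, where $\delta=\delta(\eps)=\Omega(\eps)$.
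\end{thm}

\begin{thm}[Kahn--Park \cite{KP}]\label{thm:KP2}
Each bipartite $G$ on $X\cup Y$ with $|X|=n$, $|Y|=2n$ and $\im(G)<(1-\eps)n$ satisfies $\log\mis(G)<(1-\delta)n$, where $\delta=\delta(\eps)=2^{-O(1/\eps)}$.
\end{thm}

The strongest earlier form of Theorem \ref{thm:KP1} that we know of is again from \cite{PP}: if $G$ is triangle-free and $\im(G)\le t$, then $\mis(G)\le 2^t(1.40759\ldots)^{n-2t}$. This gives $\delta\approx 0.0068\eps$. (The analogous problem for the ordinary matching number is solved in \cite{STW}.) Our first result gives the exact answer whenever $t\ge n/5+2$.

\begin{thm}\label{thm:im}
Let $G$ be an $n$-vertex triangle-free graph with $\im(G)\le t$, where $t\le n/2$ is an integer. Let $a$ be the least integer with $a\ge (n-2t)/3$ and $a\equiv n \pmod 2$. Then
\[
\mis(G)\le 5^a2^{(n-5a)/2}.
\]
In particular,
\begin{equation}\label{smooth}
\mis(G)\le 2^t(5/2)^{(n-2t)/3}=2^t(1.3572\ldots)^{n-2t},
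\end{equation}
with equality in \eqref{smooth} iff $G$ has $t$ components, each an edge or a $5$-cycle.
\end{thm}

The first bound is attained by $a$ disjoint $5$-cycles and $(n-5a)/2$ disjoint edges, provided $5a\le n$. Since $a\le (n-2t+4)/3$, this covers all $t\ge n/5+2$. As a consequence we get the optimal $\delta$ in Theorem \ref{thm:KP1} for all $\eps\le 3/5$.

\begin{cor}\label{cor:im}
Theorem \ref{thm:KP1} holds for all $n$ with $\delta=(\frac56-\frac13\log5)\eps\approx0.0594\eps$. For each $\eps\in(0,3/5]$ it fails for every larger $\delta$.
\end{cor}

For Theorem \ref{thm:KP2}, the proof in \cite{KP} gives $\delta$ of order $\eps^22^{-12/\eps}$, while an example there shows $\delta=O(\eps2^{-1/\eps})$. We are not aware of any later improvement. The example is built from the following tree. For an integer $r\ge2$, let $T_r$ consist of $r-1$ paths of length three with a common end, this end being placed in $X$. Then $T_r$ has $r$ vertices in $X$ and $2r-2$ in $Y$, and $\im(T_r)=r-1$, $\mis(T_r)=2^r-1$. Our second result says that these trees are exactly extremal.

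\begin{thm}\label{thm:unbal}
There is an absolute constant $r_0\ge 2$ for which the following holds. Let $r\ge r_0$ and $k\ge0$ be real, and let $G$ be bipartite on $X\cup Y$ with
\[
|X|=n,\qquad |Y|\le n+(r-2)k,\qquad \im(G)\le n-k.
\]
Then
\[
\mis(G)\le 2^n(1-2^{-r})^k,
\]
with equality iff $G$ is the disjoint union of $k$ copies of $T_r$ and a matching.
\end{thm}

To compare this with Theorem \ref{thm:KP2}, let $\delta(\eps,B)$ be the supremum of the $\delta$'s for which that theorem holds with ``$|Y|=2n$'' replaced by ``$|Y|\le Bn$.'' (Isolated vertices can be added to $Y$, so $B=2$ is the original problem.) Set $h(z)=-\log(1-2^{-z})$.

\begin{cor}\label{cor:unbal}
Let $1<B\le2$, $0<\eps\le (B-1)/r_0$ and $r=2+(B-1)/\eps$. Then
\[
\eps h(r)\le\delta(\eps,B)\le \eps h(\lfloor\min\{r,1/\eps\}\rfloor).
\]
Thus $\delta(\eps,B)=\Theta(\eps2^{-(B-1)/\eps})$, with absolute implied constants, and in particular
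\[
\delta(\eps,2)=\Theta(\eps2^{-1/\eps}).
\]
\end{cor}

The two bounds coincide if $r$ is an integer and $B\le2-2\eps$. For $B=2$ and integer $1/\eps$ they differ by a factor $4+o(1)$. We do not determine the leading constant in that case, nor the optimal $\delta$ in Theorem \ref{thm:KP1} for $\eps>3/5$, and we have not computed $r_0$.

\medskip
Section \ref{sec:prelim} collects the tools we use. Theorem \ref{thm:im} and Corollary \ref{cor:im} are proved in Section \ref{sec:im}, and Theorem \ref{thm:unbal} and Corollary \ref{cor:unbal} in Section \ref{sec:unbal}.

The proof of Theorem \ref{thm:im} branches at a vertex of minimum degree, following Wood \cite{Wood} and Palmer and Patk\'os \cite{PP}. It is made exact by a stronger induction hypothesis, under which graphs other than unions of edges and $5$-cycles lose a definite factor. For Theorem \ref{thm:unbal} we take from \cite{KP} the passage to irredundant sets and the removal of vertices of large degree (an idea credited there to Sapozhenko). The entropy argument of \cite{KP} is replaced by an induction with a linear potential, a discharging argument, and a correlation inequality.

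\mn
\textit{Notation.} The neighborhood of $v$ is $N(v)$, its degree is $d(v)$, and $N[v]=N(v)\cup\{v\}$. We write $N(S)$ for the union of the neighborhoods of the vertices of $S$, and $G-S$ for the subgraph induced by $V(G)\sm S$.

\section{Preliminaries}\label{sec:prelim}

Note that $\mis$ is multiplicative and $\im$ is additive over components, and that neither increases on passing to an induced subgraph. In particular, for any vertex $z$,
\begin{equation}\label{double}
\mis(G)\le\mis(G-z)+\mis(G-N[z])\le2\,\mis(G-z).
\end{equation}
The next statement is the usual ordered form of the recursion in \cite{Wood}.

\begin{prop}\label{prop:branch}
Let $N(v)=\{v_1,\ldots,v_d\}$, $S_0=N[v]$, and $S_i=N[v_i]\cup\{v_1,\ldots,v_{i-1}\}$ for $1\le i\le d$. Then $\mis(G)\le\sum_{i=0}^d\mis(G-S_i)$.
\end{prop}

\begin{proof}
Set $v_0=v$. A maximal independent set $I$ contains some $v_i$, and for the least such $i$, $I\sm\{v_i\}$ is a maximal independent set of $G-S_i$.
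\end{proof}

For cycles we use the following bound (see also \cite[Section 2]{KP}).

\begin{prop}[F\"uredi \cite{Furedi}]\label{prop:Furedi}
$\mis(C_n)\le3\gamma^{n-3}$, where $\gamma\approx1.325$ is the real root of $\gamma^3=\gamma+1$.
\end{prop}

Finally we need two correlation inequalities. Part (a) below is due to Harris \cite{Harris}. Part (b) is the Boppana--Spencer form of Janson's inequality, as extended to arbitrary increasing events by Riordan and Warnke \cite[Remark 1]{RW}.

\begin{lemma}\label{lem:corr}
Let $E_1,\ldots,E_m$ be increasing events determined by a uniformly random subset of a finite set.
\begin{enumerate}
\item[{\rm (a)}] $\pr(\bigcap E_i)\ge\prod\pr(E_i)$.
\item[{\rm (b)}] If $\pr(E_i)\le1/2$ for all $i$, then
\[
\pr\Big(\bigcap\overline{E_i}\Big)\le e^{2\Delta}\prod(1-\pr(E_i)),
\]
where $\Delta$ is the sum of $\pr(E_i\cap E_j)$ over those $i<j$ for which $E_i$ and $E_j$ are dependent.
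\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{thm:im}}\label{sec:im}

All graphs in this section are triangle-free.

\subsection{A stronger statement}

For integers $n,t$, write $n-2t=3i+j$ with $i\in\mathbb Z$ and $j\in\{0,1,2\}$. Call $j$ the \emph{type} of $(n,t)$, and set
\[
f(n,t)=2^t(5/2)^i(5/4)^j.
\]
The $a$ of Theorem \ref{thm:im} is $i+j$, so $f(n,t)=5^a2^{(n-5a)/2}$. The function $f$ is increasing in $n$, and
\begin{equation}\label{fid}
f(n-2,t-1)=\tfrac12f(n,t),\qquad
\frac{f(n,t-1)}{f(n,t)}=\begin{cases}25/32&\text{if } j=0,\\ 1&\text{if } j=1,2.\end{cases}
\end{equation}

Call a graph \emph{basic} if each of its components is an edge or a $5$-cycle (the graph with no vertices is basic). If $G$ is basic, then $\im(G)$ is its number of components, $(|V(G)|,\im(G))$ has type $0$, and $\mis(G)=f(|V(G)|,\im(G))$. Let
\[
\kappa_0=0.84,\qquad\kappa_1=0.97,\qquad\kappa_2=1,
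\]
with subscripts read modulo $3$.

\begin{thm}\label{thm:gap}
If $G$ is a non-basic triangle-free graph on $n$ vertices, $\im(G)\le t$, and $(n,t)$ has type $j$, then $\mis(G)\le\kappa_jf(n,t)$.
\end{thm}

This implies Theorem \ref{thm:im}. Indeed, with \eqref{fid} it gives $\mis(G)\le f(n,t)$ for every $G$ with $\im(G)\le t$, and \eqref{smooth} follows since $5/4<(5/2)^{1/3}$. Equality in \eqref{smooth} forces $j=0$. It then forces $G$ to be basic (as $\kappa_0<1$) with $\im(G)=t$ (by \eqref{fid}).

The induction for Theorem \ref{thm:gap} needs extra care when a branch ends in a basic graph. The next lemma handles this.

\begin{lemma}\label{lem:basic}
Let $H=G-S$ be basic.
\begin{enumerate}
\item[{\rm (a)}] If $z\in S$ has neighbors in exactly $b$ edge components and $b'$ cycle components of $H$, then $\mis(H-N(z))\le(1/2)^b(3/5)^{b'}\mis(H)$.
\item[{\rm (b)}] If $|S|=1$, then $\mis(G)=\mis(H)$.
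\item[{\rm (c)}] If $\im(H)=\im(G)$ and $N[u]\sub S$, then each neighbor of $u$ has a neighbor in an edge component of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in S$. As $N(z)$ is independent, deleting it turns each edge component it meets into a single vertex, and each $5$-cycle it meets into a $4$-vertex path or an edge plus an isolated vertex. These three graphs have $1$, $3$ and $2$ maximal independent sets, which gives (a).

Each of these sets is also maximal in the original component. So the maximal independent sets of $H-N(z)$ are exactly those of $H$ that miss $N(z)$. When $S=\{z\}$ they correspond to the maximal independent sets of $G$ containing $z$, while those of $G$ not containing $z$ are those of $H$ that meet $N(z)$. This gives (b).

For (c), suppose $z\in N(u)$ has no neighbor in an edge component. Then every component of $H$ contains an edge missing $N(z)$. Taking one such edge from each component, together with $uz$, gives an induced matching of size $\im(H)+1$, a contradiction.
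\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}

We use induction on $n$. By \eqref{fid}, the claimed bound is nondecreasing in $t$ (replacing $t$ by $t-1$ changes the type from $j$ to $j-1$ modulo $3$). So we may assume $t=\im(G)$.

Suppose first that $G$ is the disjoint union of nonempty graphs $G_1$ and $G_2$, with $G_1$ non-basic. Let $j_1,j_2$ be the types, and $f_1,f_2$ the values of $f$, for the pairs $(|V(G_l)|,\im(G_l))$. Then $\mis(G)\le\kappa_{j_1}f_1f_2$. If $j_1+j_2\le2$, then $f_1f_2=f(n,t)$ and $\kappa_{j_1}\le\kappa_j$. Otherwise $f_1f_2=\frac{25}{32}f(n,t)<\kappa_0f(n,t)$. So we may assume $G$ is connected.

For $G=K_1,C_4,C_6,C_7,C_8$ we have $\mis(G)=1,2,5,7,10$, and the claimed bounds are $1.2125$, $3.125$, $6.25$, $8.4$, $12.125$. Now let $G=C_n$ with $n\ge9$, so that $t\ge3$. Put $c=(5/2)^{1/3}$, and note that $\gamma<c<\sqrt2$ and $\kappa_j(5/4)^j\ge0.84c^j$ for $j=0,1,2$. Then Proposition \ref{prop:Furedi} gives
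\[
\kappa_jf(n,t)\ge0.84\cdot2^tc^{n-2t}\ge0.84\cdot 8c^{n-6}=16.8c^{n-9}>3\gamma^6\gamma^{n-9}\ge\mis(C_n),
\]
since $3\gamma^6<16.3$. So we may assume $G$ is not a single vertex, an edge or a cycle.

Set $\mu(S)=\mis(G-S)/f(n,t)$ and $p_s=f(n-s,t)/f(n,t)$. Then $p_{s+3}=0.4p_s$, and the exact values of $p_s$ begin as follows.
\[
\begin{array}{c|cccccccc}
s&1&2&3&4&5&6&7&8\\ \hline
j=0&.625&.5&.4&.25&.2&.16&.1&.08\\
j=1&.8&.5&.4&.32&.2&.16&.128&.08\\
j=2&.8&.64&.4&.32&.256&.16&.128&.1024
\end{array}
\]
Say $S$ is \emph{tight} if $G-S$ is basic and $\im(G-S)=t$. For $|S|=s\ge1$, induction and \eqref{fid} give the following.
\begin{enumerate}
\item[(i)] $\mu(S)\le p_s$. If $G-S$ is not basic, then $\mu(S)\le\kappa_{j-s}p_s$.
\item[(ii)] If $s\equiv j\pmod3$ and $S$ is not tight, then $\mu(S)\le0.84p_s$.
\item[(iii)] If $\im(G-S)<t$, then $\mu(S)\le p_{s-2}/2$. If also $G-S$ is not basic, then $\mu(S)\le\kappa_{j-s+2}\,p_{s-2}/2$.
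\end{enumerate}

Let $d$ be the minimum degree of $G$. Choose $v$ of degree $d$ and label its neighbors $v_1,\ldots,v_d$, in such a way that $d(v_1)>d$ if $G$ is not regular. This is possible since $G$ is connected. With $S_i$ as in Proposition \ref{prop:branch}, it is enough to show
\[
\Sigma:=\sum_{i=0}^d\mu(S_i)\le\kappa_j.
\]
Here $|S_0|=d+1$, and $|S_i|=d(v_i)+i$ for $i\ge1$ since $G$ is triangle-free. Also $S_d\supseteq N[v]\cup N[v_d]$, so the edge $vv_d$ extends any induced matching of $G-S_d$. Thus (iii) applies to $S_d$. Below, a triple lists the values of an expression for $j=0,1,2$, and is to be compared with $(.84,.97,1)$.

\mn
\textit{Case 1: $d=1$.} Here $|S_1|\ge3$, so
\[
\Sigma\le p_2+p_1/2=(.8125,\,.9,\,1.04),
\]
and only $j=2$ remains. If $S_0$ is not tight, then (ii) gives $\Sigma\le.84\cdot.64+.4<1$. If $S_0$ is tight, then Lemma \ref{lem:basic}(c) and (a) give $\mu(S_1)\le\mu(S_0)/2$, so $\Sigma\le.96$.

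\mn
\textit{Case 2: $d=2$.} Since $G$ is not a cycle, $d(v_1)\ge3$. So $|S_1|,|S_2|\ge4$ and
\[
\Sigma\le p_3+p_4+p_2/2=(.9,\,.97,\,1.04),
\]
which settles $j=1$.

Let $j=0$. If $S_0$ is not tight, then (ii) gives $\Sigma\le.84\cdot.4+.5=.836$. Suppose $S_0$ is tight, and let $H=G-S_0$. By Lemma \ref{lem:basic}(c), each of $v_1,v_2$ has a neighbor in an edge component of $H$. The vertex $v_1$ has a second neighbor in $H$, necessarily in a different component. Now $G-S_1-v_2=H-N(v_1)$ and $G-S_2=H-N(v_2)$, so \eqref{double} and Lemma \ref{lem:basic}(a) give
\[
\Sigma\le\left(1+2\cdot\tfrac12\cdot\tfrac35+\tfrac12\right)\mu(S_0)\le 2.1\cdot .4=.84.
\]

Let $j=2$. If $|S_2|\ge5$, then $\Sigma\le.4+.32+.2<1$, so assume $|S_2|=4$. If $G-S_2$ is not basic, then (iii) gives $\Sigma\le.4+.32+.84\cdot.32<1$. If it is basic, then Lemma \ref{lem:basic}(b), applied to $G-S_0$, gives $\mu(S_0)=\mu(S_2)\le.32$, so $\Sigma\le.96$.

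\mn
\textit{Case 3: $d=3$.} If $G$ is not regular, then $|S_1|,|S_2|\ge5$ and $|S_3|\ge6$, so
\[
\Sigma\le p_4+2p_5+p_4/2=(.775,\,.88,\,.992).
\]
Suppose $G$ is cubic, so that the $S_i$'s have sizes $4,4,5,6$. For any $S$, an edge component of $G-S$ sends four edges to $S$, and a $5$-cycle component sends five. Exactly six edges leave each of $S_0$ and $S_1$, so neither $G-S_0$ nor $G-S_1$ is basic. Hence
\[
\Sigma\le2\kappa_{j-4}p_4+p_5+p_4/2=(.825,\,.8976,\,1.0368),
\]
and only $j=2$ remains. Since $S_2$ spans at least four edges, the number of edges leaving it is odd and at most $7$. If $S_2$ were tight, then $G-S_2$ would have an edge component by Lemma \ref{lem:basic}(c), and this number would be $4$ or at least $8$. So (ii) applies to $S_2$, and
\[
\Sigma\le.97\cdot.64+.84\cdot.256+.16=.99584.
\]

\mn
\textit{Case 4: $d\ge4$.} If $d=4$, then
\[
\Sigma\le2p_5+p_6+p_7+p_8=(.74,\,.768,\,.9024).
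\]
If $d\ge5$, then $\Sigma\le p_6+\sum_{s\ge6}p_s\le.16+.3904/.6<.82$. This completes the proof.\qed

\subsection{Tightness}

\begin{proof}[Proof of Corollary \ref{cor:im}]
Let $\eta=\frac56-\frac13\log5$. With $t=\im(G)$, \eqref{smooth} reads
\[
\log\mis(G)\le n/2-\eta\,(n-2\,\im(G)),
\]
which gives the first assertion. For $\eps\le3/5$ and large $n$, let $G$ be the disjoint union of $a=\lfloor\eps n/3\rfloor-2$ five-cycles, nine or ten isolated vertices, and a perfect matching on the remaining vertices. Then $n-2\,\im(G)\ge3a+9>\eps n$, while $\log\mis(G)=(\frac12-\eta\eps)n-O(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:unbal}}\label{sec:unbal}

In this section $G$ is bipartite on $X\cup Y$. Either side may be empty, and subgraphs inherit the bipartition. For $x\in R\sub X$, a \emph{private neighbor} of $x$ is a $y\in Y$ with $N(y)\cap R=\{x\}$. The set $R$ is \emph{irredundant} if each of its vertices has a private neighbor, and $\irr(G)$ is the number of such sets. Subsets of irredundant sets are irredundant, and the largest size of an irredundant set is $\im(G)$.

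\begin{prop}[\cite{KP}]\label{prop:irr}
$\mis(G)\le\irr(G)$.
\end{prop}

\begin{proof}
A maximal independent set $I$ is determined by $Y\sm I=N(I\cap X)$, and a minimal subset of $X$ with this neighborhood is irredundant.
\end{proof}

We replace the bound of Theorem \ref{thm:unbal} by a linearized version, which is better suited to induction. From now on $r$ is a sufficiently large real number. Asymptotic notation refers to $r\to\infty$ and is uniform in $G$. Set
\[
g(z)=-\ln(1-2^{-z}),\qquad\beta=-g'(r)=\frac{\ln2}{2^r-1},\qquad\rho=r-2+\frac{g(r)}{\beta}.
\]
Since $0<g(r)\le1/(2^r-1)$, we have $r-2<\rho<r$. As $g$ is strictly convex on $(0,\infty)$, comparison with its tangent at $r$ gives
\begin{equation}\label{tangent}
g(w+1)\ge\beta(\rho+1-w)\quad\text{for } w\ge0,\text{ with equality iff } w=r-1.
\end{equation}
Define
\[
q(G)=2^{-|X|}\irr(G),\qquad\Phi(G)=(\rho+1)|X|-|Y|-\rho\,\im(G).
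\]

\begin{thm}\label{thm:irr}
If $r$ is sufficiently large, then every bipartite $G$ satisfies
\[
q(G)\le e^{-\beta\Phi(G)},
\]
with equality iff each component of $G$ is an edge or (for integer $r$) a copy of $T_r$.
\end{thm}

Here $q$ is multiplicative and $\Phi$ is additive over components. An edge has $q=1$ and $\Phi=0$, while $q(T_r)=1-2^{-r}$ and $\beta\Phi(T_r)=g(r)$. So the graphs listed do give equality.

Under the hypotheses of Theorem \ref{thm:unbal},
\[
\beta\Phi(G)=\beta\big[\rho(n-\im(G))-(|Y|-n)\big]\ge\beta(\rho-r+2)k=kg(r).
\]
Thus Proposition \ref{prop:irr} and Theorem \ref{thm:irr} imply Theorem \ref{thm:unbal}, including its case of equality. They also show that it holds with $\irr$ in place of $\mis$.

\subsection{Proof of Theorem \ref{thm:irr}}

We use induction on $|V(G)|$. Assume that the theorem holds for all proper induced subgraphs of $G$, and that
\begin{equation}\label{assume}
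q(G)\ge e^{-\beta\Phi(G)}.
\end{equation}
It is enough to show that each component of $G$ is an edge or a copy of $T_r$.

Let $R$ be a uniformly random subset of $X$. For $x\in X$ let $E_x$ be the event that $x\in R$ and $x$ has no private neighbor. This event is increasing and has probability at most $1/2$. It is determined by $R\cap Z_x$, where $Z_x=\{x\}\cup N(N(x))$. Moreover
\[
q(G)=\pr\Big(\bigcap_{x\in X}\overline{E_x}\Big).
\]

The plan is as follows. The induction hypothesis shows that all degrees are $O(r)$ and that no $E_x$ has probability much above $2^{-r}$. Given this, discharging shows that $\Phi(G)$ is accounted for by a set of vertices whose events $E_x$ are nearly independent. Lemma \ref{lem:corr}(b), applied to these events, finishes the proof.

\begin{lemma}\label{lem:local}~
\begin{enumerate}
\item[{\rm (a)}] The sets $N(y)$, $y\in Y$, are nonempty and distinct.
\item[{\rm (b)}] All degrees in $G$ are at most $3r$.
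\item[{\rm (c)}] $\pr(E_x)=O(r^32^{-r})$ for all $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\sub X$ and $W\sub Y$, not both empty. Deleting vertices does not increase $\im$, so $\Phi(G-Z-W)\ge\Phi(G)-(r+1)|Z|+|W|$. By induction and \eqref{assume},
\begin{equation}\label{delete}
q(G-Z-W)\le q(G)\,e^{\beta((r+1)|Z|-|W|)}.
\end{equation}
Note also that $q(G)>0$, since the empty set is irredundant.

(a) If $N(y)$ is empty or repeated, then $q(G-y)=q(G)$, contradicting \eqref{delete}.

(b) Suppose $x\in X$ and $d(x)>3r$. If $R$ is irredundant, then $R\sm\{x\}$ is irredundant in $G-x$, and even in $G-x-N(x)$ when $x\in R$. So $q(G)\le\frac12q(G-x)+\frac12q(G-x-N(x))$, and \eqref{delete} gives the contradiction
\[
1\le\tfrac12e^{\beta(r+1)}+\tfrac12e^{\beta(1-2r)}=1-\tfrac12\beta(r-2)+O(\beta^2r^2)<1.
\]

Suppose $y\in Y$ and $d(y)>3r$. Fix $Z\sub N(y)$ of size $\ell=\lceil2r\rceil$. If $R$ is irredundant and $|R\cap Z|\ge2$, then $y$ is not a private neighbor, so $R$ is irredundant in $G-y$. In any case an irredundant $R$ has $R\sm Z$ irredundant in $G-Z$. Hence $q(G)\le q(G-y)+(\ell+1)2^{-\ell}q(G-Z)$, and \eqref{delete} gives the contradiction
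\[
1\le e^{-\beta}+(\ell+1)2^{-\ell}e^{\beta(r+1)\ell}=1-\beta+O(r4^{-r})<1.
\]

(c) By (b), $|Z_x|\le9r^2$. If $R$ is irredundant, then $E_x$ fails and $R\sm Z_x$ is irredundant in $G-Z_x$. These two events are independent, so
\[
q(G)\le(1-\pr(E_x))\,q(G-Z_x)\le q(G)\exp\big[-\pr(E_x)+9\beta r^2(r+1)\big].
\]
Thus $\pr(E_x)\le9\beta r^2(r+1)$.
\end{proof}

Let $D$ be the set of vertices of $X$ with no neighbor of degree one, and let
\[
\HH=\{N(y):y\in Y,\ d(y)\ge2\},\qquad s=\im(G)-|X\sm D|.
\]
Lemma \ref{lem:local}(a) gives $|Y|=|X\sm D|+|\HH|$, so
\begin{equation}\label{Phi}
\Phi(G)=(\rho+1)|D|-|\HH|-\rho s.
\end{equation}
Call $U\sub X$ a \emph{cover} if for each $x\in D\sm U$ there is an $A\in\HH$ with $A\sm U=\{x\}$. In that case $X\sm U$ is irredundant, since the vertices outside $D$ have neighbors of degree one. Therefore
\begin{equation}\label{cover}
s\ge|D|-|U|\quad\text{for every cover } U.
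\end{equation}

For $a\ge2$ let $\varphi(a)=-\log(1-2^{1-a})$, and for $x\in D$ let
\[
w(x)=\sum_{A\in\HH:\,x\in A}\varphi(|A|).
\]
For $x\in D$, the event $E_x$ says that $x\in R$ and that $R$ meets $A\sm\{x\}$ whenever $x\in A\in\HH$. So Lemma \ref{lem:corr}(a) gives
\begin{equation}\label{harris}
\pr(E_x)\ge2^{-w(x)-1},
\end{equation}
and then Lemma \ref{lem:local}(c) gives
\begin{equation}\label{wlarge}
w(x)\ge r-O(\log r)\quad\text{for all } x\in D.
\end{equation}

We sort the members $A$ of $\HH$ into three kinds. Say $A$ is \emph{inner} if $A\sub D$ and $|A|\le3$, a \emph{crossing pair} if $|A|=2$ and $|A\cap D|=1$, and \emph{wasteful} otherwise. Let $\omega$ be the number of wasteful sets. We have $\varphi(2)=1$ and $\varphi(3)=\log\frac43<\frac5{12}$, and for $a\ge4$,
\[
a\varphi(a)\le\frac{a\log e}{2^{a-1}-1}\le\frac47\log e<\frac56.
\]
Consequently
\begin{equation}\label{waste}
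|A\cap D|\,\varphi(|A|)\le5/6\quad\text{for every wasteful } A.
\end{equation}

Say two vertices $x,x'$ of $D$ are \emph{linked} if $\{x,z\}$ and $\{x',z\}$ are crossing pairs for some $z$. Partition $D$ as follows.
\begin{itemize}
\item $D_1$ is the union of the inner sets.
\item $D_2$ consists of the vertices of $D\sm D_1$ lying in fewer than $2r/3$ crossing pairs.
\item $D_3$ is the union of a maximal family of disjoint linked pairs in $D\sm(D_1\cup D_2)$.
\item $D_4=D\sm(D_1\cup D_2\cup D_3)$.
\end{itemize}
The main step is to show that only $D_4$ can contribute positively to $\Phi(G)$.

\begin{lemma}\label{lem:discharge}
$\displaystyle\Phi(G)\le\sum_{x\in D_4}(\rho+1-w(x))-|D\sm D_4|-\omega/12.$
\end{lemma}

\begin{proof}
Let each $A\in\HH$ send charge $\theta\varphi(|A|)$ to each vertex of $A\cap D$, where
\[
\theta=\begin{cases}
1/2&\text{if $A$ is an inner pair},\\
4/5&\text{if $A$ is an inner triple},\\
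1&\text{if $A$ is a crossing pair},\\
11/10&\text{if $A$ is wasteful}.
\end{cases}
\]
Each set sends at most $1$ in total, and by \eqref{waste} a wasteful set sends at most $11/12$. So, with $c(x)$ the total charge received by $x$,
\begin{equation}\label{charge}
|\HH|\ge\sum_{x\in D}c(x)+\omega/12.
\end{equation}

Next we bound $s$ from below in two ways. First, start from $D$ and replace each of the linked pairs forming $D_3$ by a vertex $z$ that links it. The result is a cover, so $s\ge|D_3|/2$ by \eqref{cover}.

The second bound follows the standard random construction of dominating sets. Let $U_0$ contain each vertex of $D$ independently with probability $2/5$. Say $x\in D_1$ is \emph{saved} if $A\sm U_0=\{x\}$ for some inner $A$, and let $\sigma(x)$ be the probability of this. The vertices of $D$ that are not saved include all of $U_0$, so they form a cover. Taking expectations in \eqref{cover} gives $s\ge\sum_{x\in D_1}\sigma(x)$. Combining the two bounds,
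\begin{equation}\label{sbound}
s\ge0.99\sum_{x\in D_1}\sigma(x)+0.005|D_3|.
\end{equation}

Define $c^*(x)$ to be $c(x)+0.99\rho\sigma(x)$ on $D_1$, $c(x)+0.005\rho$ on $D_3$, and $c(x)$ on $D_2\cup D_4$. By \eqref{Phi}, \eqref{charge} and \eqref{sbound},
\[
\Phi(G)\le\sum_{x\in D}(\rho+1-c^*(x))-\omega/12.
\]
Since $c(x)\ge w(x)$ for $x\in D\sm D_1$, it remains to show that
\begin{equation}\label{goal}
c^*(x)\ge\rho+2\quad\text{for } x\in D_1\cup D_2\cup D_3.
\end{equation}

For $x\in D_3$, \eqref{wlarge} gives $c^*(x)\ge(1.005-o(1))r$. For $x\in D_2$, wasteful sets contribute at least $w(x)-2r/3$ to $w(x)$, so
\[
c^*(x)\ge w(x)+\tfrac1{10}(w(x)-2r/3)\ge(\tfrac{31}{30}-o(1))r.
\]
For $x\in D_1$ there are three possibilities.

\mn
(1) \textit{$x$ lies in at least $\sqrt r$ inner pairs.} Then $c(x)\ge w(x)/2$ and
\[
\sigma(x)\ge\tfrac35\big(1-(\tfrac35)^{\sqrt r}\big)=0.6-o(1).
\]

\mn
(2) \textit{$x$ lies in fewer than $\sqrt r$ inner pairs, but in at least $\sqrt r$ inner triples.} Then $c(x)\ge\frac45(w(x)-\sqrt r)$. Removing $x$ from these triples leaves a simple graph with at least $\sqrt r$ edges, which contains a star or a matching with $\Omega(r^{1/4})$ edges. In either case $U_0$ contains one of these edges with probability at least $\frac25-o(1)$, independently of whether $x\in U_0$. So $\sigma(x)\ge0.24-o(1)$.

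\mn
(3) \textit{Neither of these holds.} Then $c(x)\ge w(x)-2\sqrt r$. Since $x$ lies in some inner set, $\sigma(x)\ge\frac35(\frac25)^2=0.096$.

\medskip
By \eqref{wlarge}, the resulting lower bounds on $c^*(x)/r$ are $1.094-o(1)$, $1.037-o(1)$ and $1.095-o(1)$. As $\rho<r$ and $r$ is large, \eqref{goal} follows.
\end{proof}

The term $\omega/12$ more than pays for the dependence among the events indexed by $D_4$, as we now check.

\begin{lemma}\label{lem:Delta}
Let $\Delta$ be the sum of $\pr(E_x\cap E_{x'})$ over the pairs $\{x,x'\}\sub D_4$ for which $E_x$ and $E_{x'}$ are dependent. Then $2\Delta\le\beta\omega/24$.
\end{lemma}

\begin{proof}
For $x\in D_4$ let $P_x$ be the union of the crossing pairs containing $x$. Then $|P_x|\ge2r/3$, and $E_x$ implies $P_x\sub R$. No two vertices of $D_4$ are linked, by the maximality in the definition of $D_3$, so the sets $P_x$ are disjoint. Hence
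\[
\pr(E_x\cap E_{x'})\le2^{-4r/3}\quad\text{for distinct } x,x'\in D_4.
\]

If $E_x$ and $E_{x'}$ are dependent, then $Z_x\cap Z_{x'}\ne\emptyset$. Each of $x,x'$ lies in some member of $\HH$, so there are intersecting (possibly equal) $A,A'\in\HH$ with $x\in A$ and $x'\in A'$. Neither is inner, and they are not both crossing pairs. So one of them, say $A$, is wasteful. Choose in turn $A$, then $x\in A$, then a vertex of $A\cap A'$, then $A'$, then $x'$. By Lemma \ref{lem:local}(b), this shows that there are at most $(3r)^4\omega$ dependent pairs. Since $\beta=\Theta(2^{-r})$,
\[
2\Delta\le2(3r)^42^{-4r/3}\omega\le\beta\omega/24.\qedhere
\]
\end{proof}

We can now finish. Apply Lemma \ref{lem:corr}(b) to the events $E_x$, $x\in D_4$. Using \eqref{harris}, then \eqref{tangent} and Lemma \ref{lem:Delta}, and finally Lemma \ref{lem:discharge}, we get
\begin{align*}
\ln q(G)&\le-\sum_{x\in D_4}g(w(x)+1)+2\Delta\\
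&\le-\beta\sum_{x\in D_4}(\rho+1-w(x))+\beta\omega/24\\
&\le-\beta\Phi(G)-\beta|D\sm D_4|-\beta\omega/24.
\end{align*}
By \eqref{assume}, $D=D_4$ and $\omega=0$, and all three inequalities are equalities. In particular $w(x)=r-1$ for each $x\in D$, by \eqref{tangent}.

Thus $\HH$ consists of crossing pairs only, and these form vertex-disjoint stars with $r-1$ edges, one centered at each vertex of $D$. By Lemma \ref{lem:local}(a), each vertex of $X\sm D$ has exactly one neighbor of degree one, and no vertex of $Y$ is isolated. So each star corresponds to a component $T_r$ of $G$, and every other component is an edge. This proves Theorem \ref{thm:irr}.\qed

\subsection{Tightness}

\begin{proof}[Proof of Corollary \ref{cor:unbal}]
The lower bound is Theorem \ref{thm:unbal} with $k=\eps n$, for which $n+(r-2)k=Bn$.

The upper bound is the example of \cite{KP}, adjusted for rounding. Let $m=\lfloor\min\{r,1/\eps\}\rfloor\ge2$, let $n$ be large, and let $k=\lfloor\eps n\rfloor$. Take the disjoint union of $k-1$ copies of $T_m$, two isolated vertices in $X$, and enough disjoint edges to make $|X|=n$. This is possible since $m(k-1)+2\le mk\le n$. The resulting $G$ has
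\[
|Y|=n-2+(m-2)(k-1)\le Bn,\qquad\im(G)=n-k-1<(1-\eps)n,
\]
and $\log\mis(G)=n-2-(k-1)h(m)$. Letting $n\to\infty$ gives $\delta(\eps,B)\le\eps h(m)$.

Finally, $r-3<m\le r$ and $h(z)=\Theta(2^{-z})$ for $z\ge2$, so both bounds are $\Theta(\eps2^{-(B-1)/\eps})$.
\end{proof}

\end{document}
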